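\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tm}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\subjclass[2010]{Primary: 52B20; Secondary: 52C05}
\keywords{Lattice triangles, Ehrhart polynomial, lattice length, Scott's inequality}

\begin{document}

\begin{abstract}
  Hofscheier, Nill and \"Oberg found an infinite family of open cones that are
  avoided by the pairs $(b(T),i(T))$, where $b(T)$ and $i(T)$ count the boundary
  and interior lattice points of a lattice triangle $T$. In this note, we give a
  short proof of their theorem. It uses only Pick's formula and an edge of
  maximal lattice length, and it needs no case distinction.
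\end{abstract}

\title{A Short Proof of the Scott-Type Inequalities for Lattice Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{figure}[!ht]
  \centering
  \begin{tikzpicture}[x=0.09cm,y=0.022cm]
    \fill[black!15] (6,0) -- (100,0) -- (100,47) -- cycle;
    \fill[black!15] (14,6) -- (100,49) -- (100,92) -- cycle;
    \fill[black!15] (26,24) -- (100,98) -- (100,135) -- cycle;
    \fill[black!15] (42,60) -- (100,147) -- (100,176) -- cycle;
    \node[right] at (100,26) {$\sigma_1^\circ$};
    \node[right] at (100,70) {$\sigma_2^\circ$};
    \node[right] at (100,116) {$\sigma_3^\circ$};
    \node[right] at (100,161) {$\sigma_4^\circ$};
    \draw[->] (0,0) -- (110,0) node[right] {$b$};
    \draw[->] (0,0) -- (0,180) node[left] {$i$};
  \end{tikzpicture}
  \caption{The first four cones of Definition~\ref{def:cones}, drawn for $b \le 100$.}
  \label{fig:cones}
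\end{figure}

\section{Introduction}
\label{sec:introduction}

By a \emph{lattice polygon} we mean a two-dimensional convex polygon
$P \subseteq \R^2$ whose vertices belong to $\Z^2$. We write $a(P)$ for its area,
$b(P)$ for the number of points of $\Z^2$ on its boundary, and $i(P)$ for the
number of those in its interior. The image of $P$ under a map $x \mapsto Ux+v$
with $U \in \mathrm{GL}_2(\Z)$ and $v \in \Z^2$ is called \emph{equivalent} to
$P$. Such maps preserve $a$, $b$ and $i$.

\smallskip

These three invariants are related by Pick's formula \cite{Pick}:
\begin{equation}
  \label{eq:pick}
  2a(P) = 2i(P) + b(P) - 2 \text{.}
\end{equation}
Consequently, the pair $(b(P),i(P))$ carries the same information as the
\emph{Ehrhart polynomial} $a(P)k^2 + \tfrac{1}{2}b(P)k + 1$, which counts the
lattice points in the dilates $kP$. The classical restriction on this pair dates
from 1976 \cite{Scott} (see also \cite{HS}).

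\begin{thm}[Scott]
  \label{thm:scott}
  If a lattice polygon $P$ satisfies $i(P) \ge 1$ and $b(P) > 2i(P)+6$, then
  $(b(P),i(P)) = (9,1)$.
\end{thm}

Triangles obey many more restrictions. Let $\Tm$ be the set of pairs
$(b(T),i(T))$, where $T$ runs through all lattice triangles. Hofscheier, Nill and
\"Oberg \cite{HNO} described gaps in $\Tm$ by means of the following open cones
(see Figure~\ref{fig:cones}).

\begin{defn}
  \label{def:cones}
  For an integer $c \ge 1$, let
  \[
    \sigma_c^\circ = \left\{ (b,i) \in \R_{\ge 0}^2 :
      \tfrac{c-1}{2}\, b - (c-1) < i < \tfrac{c}{2}\, b - c(c+2) \right\} \text{.}
  \]
\end{defn}

By Theorem~\ref{thm:scott}, no point of $\Tm$ other than $(9,1)$ lies in
$\sigma_1^\circ$. The main result of \cite{HNO} says that the other cones contain
no point of $\Tm$ at all.

\begin{thm}[Hofscheier, Nill, \"Oberg]
  \label{thm:main}
  For every integer $c \ge 2$, the sets $\Tm$ and $\sigma_c^\circ$ are disjoint.
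\end{thm}

In this note, we prove Theorem~\ref{thm:main} in a few lines. The idea is that a
point of $\sigma_c^\circ$ lies to the right of the apex of this cone. A triangle
realizing it would therefore have many boundary points, and so one of its three
edges would be long. Computing the area with this edge as the base gives a
contradiction.

\begin{remark}
  \label{rem:earlier}
  \leavevmode
  \begin{enumerate}
  \item The only earlier proof known to us is the one in \cite[Section~2]{HNO},
    which adapts Scott's method. It puts the triangle into a bounding box whose
    height is the lattice width $w$, and it proves $a \ge w^2/4$ by shearing and
    moving a vertex. It then distinguishes whether the triangle has a horizontal
    edge. If it does, a second shear leads to a cubic inequality in $c$, and
    $c=2$ is excluded separately. None of these steps is needed here.
  \item Taking an edge with the most lattice points as the base is a known
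    device. In an expository article, Khan and Khan \cite[Section~2]{KK} use it
    to prove $b \le 2i+7$ for triangles with $i \ge 1$, also by studying the
    sign of a product of two linear factors. Sakunkoo, Sakunkoo and Paquin
    \cite[Lemma~4]{SSP} apply it to triangles with $b-2i \in \{2,4,6\}$. Neither
    paper considers the cones $\sigma_c^\circ$ for $c \ge 2$. Hamm \cite{Hamm}
    relates the periodic patterns in $\Tm$ to triangles with a long edge.
  \item From \cite{HNO} we keep the reformulation \eqref{eq:cone}, the first two
    bounds in \eqref{eq:bounds}, the inequality \eqref{eq:product} (in rearranged
    form), and the treatment of its first factor. The new step is the treatment
    of the second factor. Where \cite{HNO} eliminates $b$ from \eqref{eq:cone},
    we eliminate the area, and we then use that the longest edge accounts for at
    least a third of $b$.
  \end{enumerate}
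\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The only result that we quote is Pick's formula \eqref{eq:pick}. The
\emph{lattice length} of an edge is the number of lattice points on it minus one.
For an edge with edge vector $(x,y) \in \Z^2$, it equals $\gcd(x,y)$.

Let $T$ be a lattice triangle, and put $b = b(T)$ and $i = i(T)$. Choose an edge
of $T$ of maximal lattice length $q$. Its primitive direction vector extends to a
basis of $\Z^2$. Hence, up to equivalence, $T$ has the vertices $(0,0)$, $(q,0)$
and $(r,p)$ with integers $r$ and $p \ge 1$ (see Figure~\ref{fig:triangle}). In
particular, $2a(T) = pq$.

\begin{figure}[!ht]
  \centering
  \begin{tikzpicture}[scale=0.55]
    \draw[fill=black!10] (0,0) -- (6,0) -- (2,4) -- cycle;
    \foreach \x in {0,...,6} \foreach \y in {0,...,4} \fill (\x,\y) circle (1pt);
    \foreach \x in {0,...,6} \fill (\x,0) circle (3pt);
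    \foreach \x/\y in {1/2,2/4,3/3,4/2,5/1} \fill (\x,\y) circle (3pt);
    \draw[very thick] (0,0) -- (6,0) node[midway,below=1mm] {$q$};
    \draw[<->] (7,0) -- (7,4) node[midway,right] {$p$};
    \node[above] at (2,4) {$(r,p)$};
  \end{tikzpicture}
  \caption{A triangle with edges of lattice lengths $6$, $4$ and $2$, with the
    longest one as its base.}
  \label{fig:triangle}
\end{figure}

The other two edges have lattice lengths $\gcd(r,p)$ and $\gcd(r-q,p)$. Each of
these is at least $1$, at most $p$, and at most $q$. Since $b$ is the sum of the
three lattice lengths, we get
\begin{equation}
  \label{eq:bounds}
  b \ge q+2, \qquad b \le q+2p, \qquad b \le 3q \text{.}
\end{equation}

Suppose that $(b,i) \in \sigma_c^\circ$ for an integer $c \ge 2$. By
\eqref{eq:pick} we have $pq = 2i+b-2$, so the inequalities defining
$\sigma_c^\circ$ read
\begin{equation}
  \label{eq:cone}
  c(b-2) < pq < (c+1)b - 2(c+1)^2 \text{.}
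\end{equation}
The upper bound, together with $b \le q+2p$, gives
\begin{equation}
  \label{eq:product}
  (p-c-1)(q-2c-2) = pq - (c+1)(q+2p) + 2(c+1)^2 < 0 \text{.}
\end{equation}
We show that both factors on the left are nonnegative.

\smallskip

First, $b \ge q+2$ and \eqref{eq:cone} yield $cq \le c(b-2) < pq$. Hence
$p \ge c+1$.

\smallskip

Second, the three terms in \eqref{eq:cone} are integers, so the last exceeds the
first by at least $2$. Their difference is $b - 2c^2 - 2c - 2$. As $c \ge 2$, we
obtain
\begin{equation}
  \label{eq:long}
  3q \ge b \ge 2c^2+2c+4 \ge 6c+4 \text{.}
\end{equation}
Thus $q > 2c+1$, that is, $q \ge 2c+2$. This contradicts \eqref{eq:product}.
\hfill\qed

\begin{remark}
  The assumption $c \ge 2$ entered only in the last inequality of
  \eqref{eq:long}. For $c=1$, the argument still gives $p \ge 2$, $3q \ge 8$ and
  $(p-2)(q-4)<0$, so that $q=3$ and $p \ge 3$. Then $b \le 9$, and
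  \eqref{eq:cone} gives $9 \le pq < 2b-8 \le 10$. This forces $b=pq=9$ and $i=1$.
  So the same argument proves Theorem~\ref{thm:scott} for triangles and
  produces its exceptional pair $(9,1)$.
\end{remark}

\end{document}
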